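# Recognizing unit-ball contact graphs is ∃ℝ-complete in every dimension, and for bipartite penny graphs of degree four

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *realization* of a graph in ℝ^d places its vertices so that adjacent vertices are at distance 1 and all other pairs are at distance greater than 1. The realizable graphs are the contact graphs of congruent balls. For d = 2 they are called *penny graphs*.

**Previous results.** Recognition was proved NP-hard for d = 2 by Breu and Kirkpatrick [5], for d = 3, 4 by Hliněný [7], and for d = 8, 24 by Hliněný and Kratochvíl [8]. In 1997 Hliněný conjectured NP-hardness for every fixed d ≥ 2; see [3, Conjecture 7.6].

Lubiw and Schaefer [11] proved ∃ℝ-completeness for d = 2 and d = 3. Their planar construction relies on triangles and has maximum degree 6, which they remark can be lowered to 5. They conjecture hardness for maximum degree 4. They also ask about triangle-free graphs, bipartite graphs, and dimensions above three. For triangle-free graphs I know only of NP-hardness results, such as the one for embedded trees [4].

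**New results.**

**Theorem 1.** Recognizing penny graphs is ∃ℝ-complete even for bipartite graphs of maximum degree 4. This holds with or without a prescribed combinatorial embedding.

**Theorem 2.** Fix d ≥ 4. From an instance of an ∃ℝ-complete problem one can compute in polynomial time a graph G with these properties.

- For a yes-instance, G has a realization in ℝ^d.
- For a no-instance, no injective map of G into ℝ^d gives all edges length 1.

Membership in ∃ℝ is immediate from the definitions, since rotation systems can be expressed by signs of determinants.

Kirkpatrick and Rote showed that G is realizable in ℝ^d if and only if its join with K₂ is a contact graph of balls of arbitrary radii in ℝ^(d+1) [8, Proposition 4.5]. Combining this with Theorem 2 and the cases d = 2, 3 of [11] gives the following, which includes Hliněný's conjecture.

**Corollary 3.** Recognizing contact graphs of congruent balls in ℝ^d is ∃ℝ-complete for every fixed d ≥ 2. For balls of arbitrary radii it is ∃ℝ-complete for every fixed d ≥ 3.

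The first statement is new for d ≥ 4 and the second for d ≥ 5.

Penny graphs of maximum degree 3, or without induced 4-cycles, are not settled here. The no-instances of Theorem 1 are shown only not to be penny graphs, whereas those of [11] are not even unit-distance graphs.

**Method.** In the plane we store numbers as edge directions and transport them along strips of rhombi. Triangles are replaced by a *lock*, a bipartite gadget of size O(k) that uses non-overlap to fix an angle up to an error doubly exponentially small in k. In dimension d ≥ 4 we transport directions along twisted chains of cross-polytopes. Sections 3–6 prove Theorem 1. Section 7, which is independent of them, proves Theorem 2.

## 2. Two standard tools

The problem ETR-INV asks whether equations of the forms x = 1, x + y = z and xy = 1 have a solution in [1/2, 2]ⁿ. It is ∃ℝ-complete [2]. Rewrite it as follows:

- a linear equation A = 0 becomes A² + 0² = 0²;
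- xy = 1 becomes (x − y)² + 2² = (x + y)²;
- x ∈ [1/2, 2] becomes (4x − 5)² + w² = 3², with a new variable w.

Throughout, **Φ** denotes the resulting system. Its equations have the form A² + B² = C², where A, B, C come from a fixed list of integer affine forms. All its real solutions lie in [−3, 3]ⁿ, and deciding its solvability is ∃ℝ-complete.

**Lemma 4.** There is a constant c₀ with the following property. Let Σ be a system of equations and weak inequalities of degree at most 2, with integer coefficients and encoding length L. If some point of [−4, 4]ⁿ violates each condition by at most $g(\Sigma)=2^{-2^{c_0L}}$, then Σ has a solution.

*Proof.* We use [9, Theorem 1]. Take a compact connected component of a basic closed set in ℝⁿ, n ≥ 2, defined by m integer polynomials of degree at most 2 with coefficients bounded by H. The minimum on it of another such polynomial is zero or has absolute value at least
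$$\bigl(2^{4+n/2}\max(H,2n+2m)\bigr)^{-n4^n}.$$
Apply this to the minimum of ε over all (x, ε) ∈ [−4, 4]ⁿ × [0, 1] such that x violates each condition by at most ε. ∎

## 3. Computing with angles

Let γ = arccos(7/25) ≈ 73.7°, so that cos(γ/2) = 4/5. Let δ > 0 be a small constant. An *angle system* has variables in ℝ/2πℤ and three kinds of constraint.

- **Kite(a₁, a₂, a₃, a₄):** some convex quadrilateral has, in counterclockwise order, sides of lengths 3, 3, 4, 4 and directions a₁, γ + a₂, γ + π/2 + a₃, 3π/2 + a₄.
- **Shift(a, b):** b = a + δ.
- **Less(a, b):** b − a ∈ [0, π/3].

Kite(0, 0, 0, 0) holds, and all constraints are invariant under adding a constant to every variable.

The next proof uses Kempe's idea of copying an angle with two quadrilaterals of the same shape [10]. It also uses Miltzow and Schmiermann's idea of approximating squaring by a curved function at a tiny scale [12].

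**Lemma 5.** There are constants δ₀, K > 0 and a polynomial-time map from Φ to an angle system Ψ such that, for 0 < δ ≤ δ₀:

(a) if Ψ is solvable, so is Φ;

(b) if Φ is solvable, then Ψ has a solution with all values in [−Kδ, Kδ] and with a < b in every constraint Less(a, b).

*Proof.* The exterior angles of a kite are
$$E_1=\gamma+a_2-a_1,\quad E_2=\tfrac\pi2+a_3-a_2,\quad E_3=\pi-\gamma+a_4-a_3,\quad E_4=\tfrac\pi2+a_1-a_4.$$
By symmetry E₂ = E₄, and this value determines the shape of the kite. Computing the diagonal between these two corners in two ways gives 3cos(E₁/2) = 4cos(E₃/2). So for small x = a₂ − a₁ we have a₄ − a₃ = f(x), where
$$f(x)=\gamma-2\arcsin\Bigl(\tfrac34\cos\tfrac{\gamma+x}2\Bigr)=\tfrac9{16}x+\tfrac{525}{4096}x^2+O(x^3).$$
Conversely, Kite(m − x/2, m + x/2, m − f(x)/2, m + f(x)/2) holds for all small x and all m.

*Addition.* Impose Kite(a₁, a₂, a₃, a₄) and Kite(a₃, b, b′, a₂). The angle E₄ of the second kite equals the angle E₂ of the first. So the second is the first rotated by a₂ − a₄, and
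$$b+a_4=2a_2.$$
Since f′(0) ≠ 1, the inverse function theorem shows that every small triple satisfying this equation extends to a solution of both constraints, with values of the same order of magnitude.

Distinguish a variable o and normalize o = 0. Then a + b = c is expressed by a + b = 2m and c + o = 2m. For small x, the relation y = f(x) is expressed by Kite(o, x, a, b) and a + y = b. We can therefore compute sums, differences and
$$q(x)=f(x)+f(-x)=\kappa x^2+O(x^4),\qquad \kappa=\tfrac{525}{2048}.$$

*The system.* Compute t₀ = δ and $t_{j+1}=q(t_j)$, and put $t=t_k$. Then $0<t\le2^{-2^k}$. Also compute
$$u=q(t+q(t))-q(t)=2\kappa^2t^3+O(t^4)>0.$$
For each variable Xᵢ of Φ take a variable xᵢ, with Less(−4t, xᵢ) and Less(xᵢ, 4t). The two differences lie in [0, π/3] and sum to 8t modulo 2π, so |xᵢ| ≤ 4t.

Write X = x/t. For each equation of Φ, the quantities tA(X), tB(X), tC(X) are integer linear forms in x and t. Compute
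$$r=q(tA)+q(tB)-q(tC)=\kappa t^2(A^2+B^2-C^2)+O(t^4),$$
and impose Less(−u, r) and Less(r, u). As before, these force |r| ≤ u. All implied constants are absolute.

A solution X of Φ gives |xᵢ| ≤ 3t and |r| = O(t⁴) < u, which proves (b). A solution of Ψ gives a point X ∈ [−4, 4]ⁿ that violates Φ by O(t). For a suitable k linear in the size of Φ, Lemma 4 proves (a). ∎

## 4. Diagrams and their graphs

Identify the plane with ℂ. A *diagram* is a finite set of line segments with connected union. Each segment has an integer *width* between 1 and 25. Segments meet or end only at *nodes* of the four kinds below. Each node has a *cell*, which is a small graph with a *model* drawing with unit edges.

- **End.** A segment of width w ends without meeting another. The cell is a path of w edges, perpendicular to the segment.
- **Kink.** Two segments of width 1 share an endpoint, where the direction changes by δ. The cell is one edge, perpendicular to one of them.
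- **Crossing.** Segments of widths w and w′ cross at 90° or 60°. The cell is a grid with w × w′ faces. Its model is a parallelogram whose sides of lengths w and w′ are perpendicular to the respective segments.
- **Polygon.** Four segments leave a common endpoint along the outer normals of a convex quadrilateral Q. Their widths are the corresponding side lengths. The cell is the boundary of Q, subdivided into unit edges.

The quadrilateral Q must be congruent to one of the following:

- the *kite* (0,0), (4,0), (72/25, 96/25), (0,3);
- the *trapezoid* (0,0), (9,0), (2,24), (0,24), with sides 9, 25, 2, 24;
- the *slot*, a 2 × 1 rectangle.

The kite and trapezoid each have two right angles and the angles γ and π − γ. Their opposite sides are at distance at least 2.

The nodes cut the segments into closed *pieces*. Scale the diagram so that disjoint nodes and pieces are at least Λ apart, where Λ is the constant of Lemma 6.

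The *graph of the diagram* consists of the cells and one *strip* per piece. For a piece of width w and length ℓ, the strip is a grid with w × N faces, where ℓ + 200 ≤ N ≤ ℓ + 203. Its first and last rows are identified, without twisting, with the cell sides facing the piece. Edges within rows are *rungs*, and the other edges of a strip are *rails*.

This graph has maximum degree 4 and inherits a plane embedding. Every cell is bipartite, since the three perimeters are 14, 60 and 6. Two-colour each cell and choose the parity of each N to match the colours. The whole graph is then bipartite.

In a realization every 4-cycle is a rhombus. So the rungs along a segment of width w, including those in its crossings, form w *lanes*, and all rungs of a lane are the same vector. Write this vector as $e^{i\theta}n$, where n is the correspondingly oriented unit normal of the segment. Call θ the *deviation* of the lane.

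At a 60° crossing write S → T if a counterclockwise rotation by π/3 takes the line of S to that of T. A lane of S and a lane of T meet in a rhombus with angle $\pi/3+\theta_T-\theta_S$. Call $\theta_T-\theta_S$ their *excess*.

**Lemma 6.** There are absolute constants η, Λ > 0 such that the following holds for δ ≤ η. Assign deviations in [−η, η] to the lanes so that:

1. every polygon closes, and the lane vectors agree across every kink;
2. every excess is positive;
3. in every slot, the middle vertices of the long sides are more than 1 apart.

Then the graph has a realization with its inherited embedding.

*Proof.* The *star* of a node is its cell together with the adjacent strips. Its model is the model cell with half-infinite square-grid strips erected perpendicularly on the appropriate sides. There are finitely many model stars up to congruence.

In a model star, let x = a + tn lie in row t ≥ 1 of a strip with unit direction n, where a is in the cell. Let y = b + sn′ lie in another strip, or in the cell with s = 0. The cell is convex, and its outer normals make angles of at least π/3. Hence
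$$|x-y|^2\ \ge\ |a-b|^2+|tn-sn'|^2\ \ge\ |a-b|^2+t^2-ts+s^2.$$
Together with inspection of the cells, this shows that non-adjacent vertices of a model star are more than 1 apart, with three exceptions:

- the short diagonals in a 60° crossing;
- the middle pair of a slot;
- the two neighbours, outside the cell, of an obtuse corner of a 60° crossing.

The inequality also shows that distance grows at least linearly with graph distance. So for some constant c > 0, every non-exceptional non-adjacent pair at graph distance h is at distance at least 1 + ch. Take η < min(c/2, 1/10). If each edge is turned by at most 2η, these pairs stay more than 1 apart.

Now draw each cell with the assigned lane vectors and with one vertex at its node. Choose the first rail of each strip leaving the cell perpendicular to one of its rungs. At a 60° crossing, use the rung at the obtuse corner. The two rails at that corner then make an angle of π/3 plus an excess. So conditions 2 and 3 deal with all three exceptions.

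In each strip, N − 2 rail vectors remain to be chosen. Their required sum D differs from the vector of the piece by at most 102, so 0 < N − 2 − |D| ≤ 303. If N is odd, take one step in direction D. Then alternate two unit vectors, symmetric about D, that give the required sum. For large Λ these directions are within η of the direction of the piece. The strip stays within a constant distance of its piece.

Every star is now within 2η of its model in all edge directions. Vertices in no common star are at distance at least Λ − O(1). ∎

**Lemma 7.** Every realization of the graph, after a possible reflection, has these properties.

(a) Every excess lies in (0, π/3).

(b) Two lanes meeting at a 90° crossing differ in deviation by less than π/6. Two lanes of one segment differ by less than π/3.

(c) Every polygon cell has the orientation of its model, and its four corners have interior angles in (π/3, π).

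*Proof.* A realization is a plane straight-line drawing. As there are no triangles, any two edges at a vertex make an angle greater than π/3. Thus all rhombus angles lie in (π/3, 2π/3).

Two rhombi sharing an edge lie on opposite sides of it, since otherwise two edges would make an angle below π/3. Also, a rhombus contains no other vertex, because each of its points is at distance less than 1 from a corner.

It follows that each row of a strip advances by more than √3/2 perpendicular to a fixed lane. The inner rows therefore form a connected set of diameter greater than 30, which cannot lie inside a polygon cell. So every strip attached to a polygon lies outside it. The polygon and an adjacent rhombus thus lie on opposite sides of their common edge.

The rhombi and polygons are connected through shared edges. Hence either all keep their model orientation or all reverse it. Reflect so that all keep it.

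Now (a) and (b) follow from the range of the rhombus angles. For two lanes of one segment, compare both with a common rail vector. At a polygon corner, two rails divide the outside angle into three parts, each greater than π/3. This proves (c). ∎

## 5. Locks

A *lock of depth 0* is a 60° crossing. To make a 60° crossing O a *lock of depth j + 1*, add the following or its mirror image.

1. In an obtuse sector at O, draw a small regular hexagon with a vertex at O. Name its sides T₀, …, T₅ counterclockwise, with T₀ and T₅ on the two given segments. The sides T₁, …, T₄ are new segments of width 1, prolonged slightly so that all six vertices are crossings.
2. Add a *brace* of width 1, crossing T₁ and T₄ perpendicularly at their midpoints.
3. Put a slot at the midpoint of T₂. It splits T₂ into T₂⁻, which meets T₁, and T₂⁺, which meets T₃. The slot's inward segment of width 2 is short and ends freely.
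4. The slot's outward segment of width 2 is the *control*. Cross it with a new segment of width 1 at a lock of depth j.

To draw this, use hexagons of side 1, and let the first sector lie between directions 0° and 120°. The first control has direction 30°. Put the next crossing 100 units along it, with the next T₀ on its continuation, and alternate mirror images. The controls then alternate between directions 30° and 0°.

So a lock of depth k has O(k) segments of bounded length, and its disjoint nodes and pieces are Ω(1) apart. After scaling by Θ(1/k), it fits in any fixed disc about O.

Put ε₀ = π/3 and $\varepsilon_{j+1}=\pi\varepsilon_j^2/4$. Then $\varepsilon_k=\frac4\pi(\pi^2/12)^{2^k}$, and π²/12 < 1.

**Lemma 8.** Let two segments cross at a lock of depth k.

(a) In a realization oriented as in Lemma 7, the deviations of any two of their lanes differ by less than $\varepsilon_k$.

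(b) Suppose their lanes are assigned deviations within τ of some θ, with positive excesses. For small τ, the added lanes can be assigned deviations satisfying conditions 1–3 of Lemma 6 at the added nodes. For fixed k, these deviations tend to θ as τ → 0.

*Proof.* (a) It suffices to bound the excesses, since two lanes of one segment differ by the difference of two positive excesses. Depth 0 is Lemma 7. For depth j + 1, choose any lanes of T₅ and T₀. Let D be the sum of the six excesses along
$$T_2^+\to T_3\to T_4\to T_5\to T_0\to T_1\to T_2^-.$$
All six are positive, so it suffices to show $D<\varepsilon_{j+1}$.

The three excesses from T₄ to T₁ have a sum in (0, π). Because of the brace, this sum is congruent modulo 2π to a number in (−π/3, π/3). It is therefore less than π/3, and 0 < D < 4π/3.

View the slot with the control below it, T₂⁻ on the left and T₂⁺ on the right. Rotate so that its bottom edges, from left to right, are $e^{-i\varepsilon/2}$ and $e^{i\varepsilon/2}$. By induction $|\varepsilon|<\varepsilon_j\le\pi/3$.

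Let α, β ∈ (π/3, π) be the interior angles at the bottom left and bottom right corners. The left and right edges, directed from bottom to top, have directions
$$\varphi=\alpha-\varepsilon/2,\qquad\varphi'=\pi-\beta+\varepsilon/2.$$
The excesses telescope, so D ≡ φ − φ′ modulo 2π. Since φ − φ′ lies in (−2π/3, 4π/3), we have D = φ − φ′.

The top corners are joined by a path of two edges, so their horizontal distance is at most 2. Using |α − β| < 2π/3,
$$2\ \ge\ 2\cos\tfrac\varepsilon2+\cos\varphi'-\cos\varphi\ =\ 2\cos\tfrac\varepsilon2+2\cos\tfrac{\alpha-\beta}2\sin\tfrac D2\ >\ 2-\tfrac{\varepsilon^2}4+\sin\tfrac D2.$$
Thus sin(D/2) < ε²/4 < 0.28. As D/2 < 2π/3, this forces D/2 < π/2. Therefore
$$D\le\pi\sin(D/2)<\pi\varepsilon_j^2/4=\varepsilon_{j+1}.$$

(b) Depth 0 needs nothing. For positive depth, rotate so that θ = 0. Give T₂⁺, T₃, T₄, T₁, T₂⁻ the deviations −4τ, −3τ, −2τ, 2τ, 4τ. All excesses on the hexagon are then positive. Give the brace and the inward lanes deviation 0.

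Give the control lanes deviations −ε/2 and ε/2, where ε > 0 satisfies cos(ε/2) = 1 − sin 4τ. The slot closes, and its middle vertices are at distance
$$\cos4\tau+\sin(\varepsilon/2)>\cos4\tau+\sin4\tau>1.$$
Give the segment crossing the control the deviation ε or −ε, whichever makes its excesses positive. Since ε → 0 as τ → 0, induction applies. ∎

## 6. Proof of Theorem 1

### Construction

Let Γ be the group of angles generated by π/6 and γ. It is dense, because γ/π is irrational: 2cos γ = 14/25 is not an algebraic integer. Fix δ ∈ Γ with 0 < δ ≤ min(δ₀, η, η/(2K)), and let Ψ be given by Lemma 5. We first build a diagram Δ in which some 60° crossings are *marked*.

**Wires.** A *wire* from S to T is a sequence of segments $S=S_0,S_1,\dots,S_r=T$ in which consecutive segments meet at marked crossings. The inner segments have width 1 and meet nothing else. We require at least one step $S_i\to S_{i+1}$ and at least one step $S_{i+1}\to S_i$.

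Suppose the directions of S and T agree modulo π/3. Then a wire can be drawn near any simple arc that joins them and otherwise avoids the diagram. Approximate the arc by a simple polygonal path in the three available directions, include a zigzag, and prolong the edges slightly.

**Converters.** Take a trapezoid node. Join its two base segments, of widths 9 and 2, by a wire passing around the free end of one leg segment. Cross that leg segment with a short extra segment of width 1 at a marked crossing.

A base segment is the converter's input, and the other leg segment is its output. Both are accessible from outside. By choosing the leg and possibly reflecting, we can make their directions differ by π/2, γ or −γ modulo π.

A chain of wires and converters is a *link*. A link can join any two segments with directions in Γ along a prescribed arc.

**Layout.** Draw a horizontal segment for each variable of Ψ and a vertical segment for each occurrence of a variable. All have width 1, and every vertical crosses every horizontal. Link each vertical to the horizontal of its own variable, near their crossing.

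Keep the verticals of each constraint consecutive. Above them place one node, and link its segments to them in planar order:

- for Kite, a kite node;
- for Shift(a, b), a kink turning so that the deviation increases by δ from a to b;
- for Less(a, b), an unmarked crossing $S_a\to S_b$.

All directions can be chosen in Γ. Since δ is a constant, Δ is a grid decorated with translates of finitely many fixed pictures, which we choose with algebraic coordinates. Every segment of width greater than 1 has a marked crossing.

**The exact system.** Let Σ have one unknown unit vector $z_S=e^{i\theta_S}n_S$ for each segment S of Δ, where $n_S$ is a unit normal of S. Its conditions are:

- $\theta_S=\theta_T$ at each marked crossing;
- $\theta_T-\theta_S\in[0,\pi/3]$ at each unmarked crossing S → T;
- the vectors agree across each kink;
- at each polygon, the vectors $\pm z_S$ taken counterclockwise have width-weighted sum zero, and each is turned from its predecessor by an angle in [0, 2π/3].

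Each angle condition compares an inner product with ±1/2 and a determinant with 0. So Σ is a system of degree at most 2, with integer coefficients, in the coordinates of the $z_S$.

Choose k, linear in the size of Σ, with $100\varepsilon_k\le g(\Sigma)$. Turn every marked crossing into a lock of depth k inside a small disc, and let G be the graph of the resulting diagram.

A scale factor O(k) gives the separation Λ, and piece lengths need only be computed to within 1/2. So G and its embedding can be computed in polynomial time. The graph is bipartite and has maximum degree 4.

### If Φ is solvable, then G is realizable with its embedding

Take the solution from Lemma 5(b). Give the value of the corresponding variable, as a deviation, to all lanes of the horizontals, the verticals, and the segments at constraint nodes and trapezoids. These values lie in [−η/2, η/2].

The kites close, and the trapezoids are rotated copies of their models. The kinks are consistent, and the unmarked 60° crossings have positive excess.

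The two ends of a wire have equal deviations. Since the wire has steps of both signs, we can choose arbitrarily small positive excesses along it with signed sum zero. This determines the deviations of its inner segments. Give each converter's extra segment a small positive excess too.

If these excesses are small enough, Lemma 8(b) extends the assignment to all locks within [−η, η]. Lemma 6 then gives the realization.

### If G is realizable with any embedding, then Φ is solvable

Orient the realization as in Lemma 7, and let $z_S$ be any lane vector of S. By Lemma 8(a), all lane vectors of S are within $\varepsilon_k$ of $z_S$. Lemmas 7 and 8(a) show that each condition of Σ is violated by at most $100\varepsilon_k$. By Lemma 4, Σ has an exact solution.

In that solution, the four turning angles of a polygon lie in [0, 2π/3], sum to a multiple of 2π, and are not all zero. So they sum to 2π, and the polygon is convex. None is zero, since the side lengths do not allow an equilateral triangle.

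In a converter, the wire makes the two bases parallel. The legs and the difference of the bases then form a triangle with sides 7, 24, 25. Hence the trapezoid is a rotated copy of its model, and its four deviations are equal.

Thus links preserve deviations, and the deviations of the horizontals solve Ψ. By Lemma 5(a), Φ is solvable. ∎

The locks also give a lower bound for the question on grid embeddings of bipartite penny graphs raised in [11].

**Corollary 9.** There are bipartite penny graphs of maximum degree 4 with O(k) vertices for which any contact representation by congruent discs with integer centres needs disc diameter $2^{2^{\Omega(k)}}$.

*Proof.* Take the graph of a single lock of depth k. It is realizable by Lemmas 6 and 8(b). By Lemma 8(a), in a representation with diameter D, some rhombus diagonal has length strictly between D and $(1+\varepsilon_k)D$. Squared distances are integers, so $3\varepsilon_kD^2>1$ for k ≥ 1. ∎

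## 7. Proof of Theorem 2

Fix d ≥ 4. Constants in this section may depend on d. We rescale so that edges have length √2.

### 7.1 Line systems

The variables of a *line system* range over lines through the origin of ℝ^d. Each constraint prescribes an angle of 90° or an angle of 60° between two of them. The next lemma uses von Staudt's classical constructions; compare [6].

**Lemma 10.** From Φ one can compute in polynomial time a line system that is solvable if and only if Φ is.

*Proof.* Take pairwise perpendicular lines $E_1,\dots,E_d$ as coordinate axes. Make every other line perpendicular to $E_4,\dots,E_d$, so that it lies in ℝ³.

Add three lines, pairwise at 60° and perpendicular to E₃, E₂, E₁ respectively. Their unit vectors (a₁, a₂, 0), (b₁, 0, b₃), (0, c₂, c₃) satisfy |a₁b₁| = |a₂c₂| = |b₃c₃| = 1/2. Thus
$$|a_1a_2|\cdot|b_1b_3|\cdot|c_2c_3|=1/8.$$
Each factor is at most 1/2, so all equal 1/2. After reversing axes, the last two lines are [1:0:1] and [0:1:1]. Together with [1:1:0], these do satisfy the constraints.

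A line in ℝ³ represents a projective point and also, as a normal, a projective line. The join of two distinct points, or the meet of two distinct lines, is determined by two perpendicularity constraints. Write (x, y) = [x:y:1]. We have the points (0,0), (1,0), (0,1) and the line at infinity, so we can also draw parallels.

Let M be the line through (1,0) and (0,1). Given (x,0) and (y,0):

- the parallel to M through (y,0) gives (0,y);
- parallels to the axes give (x,y);
- the parallel to M through (x,y) gives (x+y, 0);
- the line through (0,y) parallel to the line joining (0,1) and (x,0) gives (xy, 0).

For all real x and y, every join and meet here involves two distinct objects.

An unknown is a line P ⊥ E₂, with an auxiliary line perpendicular to P and at 60° to E₁. This excludes P = E₁, so P = [x:0:1]. It permits every x ∈ [−1, 1].

Substitute Xᵢ = 3xᵢ in Φ, expand, and move negative terms to the other side. Compute both sides of each equation, and require one result to lie on the vertical line through the other. ∎

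### 7.2 The graph

Let $X=\{\pm e_1,\dots,\pm e_d\}$. Its contact graph, the *cross-polytope*, is the complete d-partite graph with parts of size 2. Call the vectors $\pm e_i\pm e_j$ with i ≠ j *roots*. Distinct roots make an angle of at least 60°.

A **hub** is the contact graph of the union of the sets X + kr, over all roots r and k = 0, 1, 2, 3. These are integer points with odd coordinate sum, so their distances are at least √2.

For $r=\alpha e_i+\beta e_j$, the edge $\{3r+\alpha e_i,\ 3r+\beta e_j\}$ is the *port in direction r*. Its midpoint is 3.5r. Its edge vector is the root $\pm(\alpha e_i-\beta e_j)$, which is perpendicular to r. So every root ρ is the edge vector of two suitably oriented ports, the *ρ-ports*.

A **cable** is a ladder of N squares, with each square completed to a cross-polytope by 2(d − 2) new vertices called *apexes*. The number N is fixed in Section 7.4. The cable's end rungs are identified with two ports, respecting orientation.

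Put ρ₀ = e₁ + e₂. Since d ≥ 4, the roots
$$B=\{e_1-e_2,\ e_3+e_4,\ e_3-e_4,\ e_4-e_5,\ \dots,\ e_{d-1}-e_d\}$$
form a basis of $\rho_0^\perp$. Given the line system of Lemma 10, build G as follows.

1. Take one hub for each constraint and one for each occurrence of a variable.
2. Order the occurrences of each variable. Join consecutive ones by d − 1 cables, connecting a ρ-port to a ρ-port for each ρ ∈ B. No port needs to be used twice.
3. At a constraint hub, choose a ρ₀-port and a ρ₁-port, where ρ₁ = e₁ − e₂ for 90° and ρ₁ = e₁ + e₃ for 60°. Join them by cables to ρ₀-ports of its two occurrence hubs.

### 7.3 From a drawing to a solution

Consider an injective map of G into ℝ^d in which all edges have length √2.

Every cross-polytope is then congruent to X. Indeed, the bisecting hyperplane of each part contains all the other parts. So the d diagonals are pairwise perpendicular, and the d hyperplanes meet in one point, which is the midpoint of every diagonal. The half-lengths satisfy $h_i^2+h_j^2=2$ for all i ≠ j, so all equal 1.

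The central cross-polytope of a hub is thus c + RX for an orthogonal matrix R, its *frame*. The set X + kr shares an edge with X + (k+1)r, and successive such edges are opposite sides of a square in a cross-polytope. Hence each ρ-port has edge vector Rρ. For the same reason, all rungs of a cable are the same vector.

The frames of consecutive occurrences of a variable agree on B. So the line spanned by Rρ₀ is the same for all its occurrences. Assign this line to the variable. The constraint hubs enforce the required angles, so the line system, and hence Φ, is solvable.

### 7.4 From a solution to a realization

Let the lines $L_v$ solve the system, and let m be the total number of hubs and cables. Random choices below serve only to prove existence.

**Step 1: frames and centres.** For each constraint, choose a frame taking ρ₀ and ρ₁ into its two lines. For each variable v, fix a linear isometry $\rho_0^\perp\to L_v^\perp$. At each occurrence of v, extend it to a frame by sending ρ₀ to the vector that the constraint's frame requires. The two ports of every cable now have the same edge vector.

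Choose a point $c_e$ for each constraint e and a point $o_v$ for each variable v, independently and uniformly in the unit ball. Centre the hub of e at $c_e$. Centre the occurrence of v in e at the orthogonal projection of $c_e$ onto $o_v+L_v$.

The centres of occurrences of v differ by vectors in $L_v$. An occurrence and its constraint differ by a vector in $L_v^\perp$. So for a cable with rung vector u, both centres lie in one hyperplane H perpendicular to u.

For two occurrences of v, the difference of the centres is the projection of some $c_e-c_f$, with e ≠ f, onto $L_v$. Every other difference has an independent summand that is either some $\pm c_e$ or the projection of some $\pm o_v$ onto $L_v^\perp$. Thus two given centres are within λ with probability O(λ). We may therefore fix centres that are at least 4λ₁ apart, where λ₁ = c/m² and c is a small constant.

For each used port, in direction r, draw an *arm*: a segment of length λ₁ from the centre in direction Rr. It lies in the hyperplane H of its cable. Its tip is at least λ₁/2 from every other arm.

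**Step 2: routes.** Put λ₂ = cλ₁/m and λ₃ = cλ₂/m. Process the cables in turn. Join the tips p, p′ of each by segments py and yp′ in H so that:

- each new segment is at least λ₂ from every tip except its own endpoint;
- it is at least λ₃ from every arm and earlier segment with which it shares no endpoint;
- the angles at p, y and p′ are at least a constant α > 0.

Since dim H ≥ 3, we can choose a three-dimensional affine subspace of H containing p and p′. In it, choose y uniformly from the ball of radius |p − p′| about the midpoint of pp′. The direction of y from p has bounded density on the 2-sphere.

Let Z be a point or segment at distance at least λ from p. Some unit vector ν parallel to the three-dimensional subspace is perpendicular to all of Z − p. If the ray py comes within λ′ ≤ λ/2 of Z, its unit direction has inner product at most 2λ′/λ with ν in absolute value. This has probability O(λ′/λ). The same holds at p′.

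Earlier segments are at least λ₂ from p and p′, and there are O(m) obstacles. So the first two conditions fail with probability O(c). The probability that the third fails tends to zero uniformly with α. For small c and α, a suitable y exists.

Each cable now has a polygonal route of length at most 20 from centre to centre. All segments have length at least λ₃, and disjoint segments are at least λ₃ apart.

**Step 3: exact lengths.** Choose a large constant ϱ and then a much larger constant C. Scale the routes so that λ₃ becomes s = C/λ₃. Their lengths are now at most 20s²/C. Round each bend with a circular arc of radius ϱ.

Around the midpoint of each segment py there is a ball of radius Ω(s) that is at distance Ω(s) from all other segments and all other such balls. Inside it, in a plane of H containing py, replace part of the segment by a meander. The meander has Ω(s) parallel strands of length h, spaced 2ϱ apart. They are joined by semicircles, with quarter circles at the two ends.

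As h grows from 0 to Ω(s), the length of the route grows continuously from at most 32s²/C to at least c₁s². Here c₁ > 0 does not depend on C. Set
$$N=\lceil32s^2/C\rceil=O(m^8).$$
This depends only on m and d, so G can be computed in polynomial time.

Place each hub, at its original size, with its chosen centre and frame. Start at the midpoint of one port of a cable, and walk along its route in N chords of length √2, prolonging the route straight beyond its end if necessary. For large ϱ, each chord uses between √2 and 2 units of arc length, and the final position depends continuously on h.

For h = 0 the walk passes the midpoint of the other port. For the largest h it falls short, provided C is large. So for some h it ends exactly there.

**Step 4: placing the balls.** Let $x_0,\dots,x_N$ be the points of this walk. Put rung j at $x_j\pm u/2$. The route lies in H, so consecutive rungs form a square of side √2.

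For each square, choose an orthonormal basis F of the orthogonal complement of its plane. Put its apexes at z ± f for f ∈ F, where z is the centre of the square. All edges of G now have the right length.

Regard the four cross-polytopes X + kr leading to a port as continuing the cable. We choose the bases so that consecutive cross-polytopes, not both in a hub, satisfy
$$|f\pm f'|\ge\sigma\qquad(f\in F,\ f'\in F'),\tag{$*$}$$
where σ > 0 depends only on d. To do so, choose the bases one at a time. Each has at most two neighbours already fixed. Every vector of a random basis is uniform on a sphere of dimension d − 3 ≥ 1. So for small σ, a random basis satisfies (∗) with positive probability.

It remains to check that two vertices in no common hub or cross-polytope are more than √2 apart. Cross-polytopes have circumradius 1, so this holds whenever their centres are more than 2 + √2 apart. For large ϱ and C, that covers the following cases.

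- Different routes and hubs are far apart, except where routes leave a common hub.
- Near a hub, the centre of a cable square is at least 4√2 from the hub's centre. It is therefore at least 4√2 sin 60° > 4 from the ray in any other root direction.
- Centres at least three steps apart on one route are more than 4 apart. Nearby centres are almost collinear, and separate strands of a meander or sides of a rounded bend are Ω(ϱ) apart.

The remaining pairs lie in cross-polytopes one or two steps apart on a cable. Suppose first that the route is straight there. The coordinates of the two vertices along the route differ by at least 3√2/2, unless they are apexes of consecutive squares. In that case their squared distance is
$$2+|f\pm f'|^2\ge2+\sigma^2.$$
Curvature changes these estimates by O(1/ϱ), and σ does not depend on ϱ. For large ϱ, all these distances exceed √2.

Thus we have a realization of G, which proves Theorem 2. ∎
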